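# A short proof of the entropy-at-infinity inequality for geodesic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Velozo proved that, on a pinched negatively curved manifold, entropy fails to be upper semicontinuous by at most the escaping mass times the entropy at infinity. We give a short proof from standard facts. The deck transformations recorded at successive returns to a bounded set carry all the entropy of the returning orbits, and Kac's formula bounds the contribution of the long returns. The same argument proves the version with a potential, which Velozo conjectured.

## 1. Introduction

Let $M=\tilde M/\Gamma$ be a complete manifold of pinched negative sectional curvature, with universal cover $\tilde M$ and with $\Gamma$ non-elementary. Put $X=T^1M$ and $\tilde X=T^1\tilde M$, and let $p:\tilde X\to X$ be the projection. Let $(g_t)$ be the geodesic flow and $T=g_1$. Let $\tilde\Omega\subset\tilde X$ be the lift of the non-wandering set. We write $h(\nu)$ for the entropy of $T$ with respect to $\nu$, and $|\nu|$ for the mass of $\nu$. Fix $o\in\tilde M$.

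We use the definitions of [V1]. Fix an open relatively compact set $W\subset\tilde X$ that meets $\tilde\Omega$. For compact $Q\subset\tilde X$ and integers $D\ge1$, $n\ge2D$, let $\Gamma^W_Q(n,D)$ be the set of $\gamma\in\Gamma$ for which there are $w\in W\cap\tilde\Omega$ and $u\in[n-1,n]$ with
$$g_uw\in\gamma W,\qquad g_tw\notin\Gamma Q\quad\text{for all }t\in[D,n-D].$$
The *topological entropy at infinity* is
$$\delta_\infty=\inf_Q\,\sup_D\,\limsup_{n\to\infty}\frac1n\log\#\Gamma^W_Q(n,D).$$
In [V1] the infimum is taken along exhaustions, which gives the same value by monotonicity in $\Gamma Q$. The lower curvature bound gives $\delta_\infty<+\infty$, by volume comparison.

**Theorem 1** (Velozo [V1, Theorem 1.1]). *If flow-invariant probability measures $\mu_n$ converge vaguely to $\mu$, then*
$$\limsup_{n\to\infty}h(\mu_n)\le|\mu|\,h(\mu/|\mu|)+(1-|\mu|)\,\delta_\infty .$$
*A term with coefficient zero is read as zero.*

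### Previous work

Einsiedler, Lindenstrauss, Michel and Venkatesh [ELMV] related entropy to escape of mass on the modular surface. Einsiedler, Kadyrov and Pohl [EKP] proved the inequality for finite-volume rank one homogeneous spaces, and Riquelme and Velozo [RV] proved it for geometrically finite manifolds. Schapira and Tapie [ST] introduced an entropy at infinity independently. Analogues for countable Markov shifts are in [ITV2, V2].

The only proof of Theorem 1 in full generality that I know is Velozo's. It has four parts:

1. Entropy density of ergodic measures, obtained from the closing lemma and local product structure.
2. A Katok-type entropy inequality at a fixed scale. This uses the Gibbs measures of [PPS] and the existence of a Hölder potential with a finite Gibbs measure.
3. An inductive covering of partition atoms by dynamical balls, combined with the Shannon–McMillan–Breiman theorem.
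4. A second closing argument, comparing covering numbers with $\delta_\infty$.

Gouëzel, Schapira and Tapie [GST], assuming also a bounded derivative of the curvature, established the existence statement needed in part 2. They also proved an inequality for Hölder potentials, but with the topological pressure in place of the pressure of $\mu/|\mu|$. That inequality does not give Theorem 1, and they raised the sharper form as a problem.

### What is new

The main contribution is the proof of Theorem 1 in §§3–5. It uses none of the four parts above. It needs no ergodicity, ergodic theorem, closing lemma or Gibbs measure, and it uses no result of [V1] or of the later theory of entropy at infinity.

The proof also accommodates potentials. For $F:X\to\mathbb R$ bounded and uniformly continuous, let $\delta^F(Q,D)$ be the critical exponent of the series
$$s\longmapsto\sum_{\gamma\in\bigcup_n\Gamma^W_Q(n,D)}\exp\int_o^{\gamma o}(F\circ p-s),$$
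where the integral is along the geodesic segment. Following [V1], put $\delta^F_\infty=\inf_Q\sup_D\delta^F(Q,D)$.

**Theorem 2.** *For such $F$, and $\mu_n\to\mu$ as in Theorem 1,*
$$\limsup_{n\to\infty}\Big(h(\mu_n)+\int F\,d\mu_n\Big)\le|\mu|\,h(\mu/|\mu|)+\int F\,d\mu+(1-|\mu|)\,\delta^F_\infty .$$

This is Conjecture 5.5 of [V1], which to my knowledge was open. It is proved in §6. For completeness, §7 reproves that the constant $\delta_\infty$ is sharp [V1, Theorem 1.2]. Neither section is needed for Theorem 1.

Several ideas are borrowed. Comparing entropy with that of one finite partition is the strategy of [ELMV, EKP]. Return times are used in [V1, ITV1], and bounding the entropy of a return partition by Kac's formula goes back to Mañé [Mñ]. Controlling orbit segments by their endpoints is Manning's idea [Mn]. Liu and Liu [LL] recently used this, and a coding by returns and deck transformations, to study measures of maximal entropy. Step 1 of Lemma 4 is a variant of [PS, Lemma 2.6].

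## 2. Standard facts

**Geometry.** Write $w(t)$ for the base point of $g_tw$. As in [V1], give $X$ and $\tilde X$ the metric $d(w,w')=\max_{0\le t\le1}d(w(t),w'(t))$. Closed balls are compact, $p$ is $1$-Lipschitz, and $d(w,g_tw)\le|t|$. Let $w^\pm\in\partial\tilde M$ be the endpoints of $w\in\tilde X$, and let $\Lambda$ be the limit set of $\Gamma$. We use the following facts; see [BH], [E] and [PPS, Chapter 2].

**(G1)** For $w,w'\in\tilde X$, the function $t\mapsto d(g_tw,g_tw')$ is convex.

**(G2)** For $R,\varepsilon>0$ there is $\Delta=\Delta(R,\varepsilon)>0$ with the following property. Suppose that $w,w'\in\tilde X$ and $\ell,\ell'\ge0$ satisfy $d(w(0),w'(0))\le R$ and $d(w(\ell),w'(\ell'))\le R$. Then for some $a\in[-\Delta,\Delta]$ we have $d(g_tw,g_{t+a}w')\le\varepsilon$ for all $t\in[\Delta,\ell-\Delta]$.

**(G3)** A geodesic depends continuously on its endpoints, $\tilde\Omega=\{w:w^\pm\in\Lambda\}$, and $\Gamma$ acts minimally on $\Lambda$. If $\gamma_ko\to\xi\in\Lambda$ and $\gamma_k^{-1}o\to\eta\in\Lambda$, then $\gamma_ky\to\xi$ for every boundary point $y\ne\eta$.

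**Entropy** (see [Wa]). Put $\mathcal P^n=\bigvee_{i=0}^{n-1}T^{-i}\mathcal P$. For partitions of finite entropy,
$$h(\nu,\mathcal P)=\lim_n\tfrac1nH_\nu(\mathcal P^n)=\inf_n\tfrac1nH_\nu(\mathcal P^n),\qquad h(\nu,\mathcal R)\le h(\nu,\mathcal P)+H_\nu(\mathcal R\mid\mathcal P).$$
Both $h(\nu)$ and $h(\nu,\mathcal P)$ are affine in $\nu$. We identify a countably valued function with its partition into level sets. By calculus,
$$-x\log x+bx\le e^{b}\qquad(x\ge0,\ b\in\mathbb R).\tag{1}$$

**Kac's formula.** Let $\nu$ be a finite $T$-invariant measure and $A$ a Borel set. Let $A_k$ be the set of points of $A$ with first return time $k$. Let $Y$ be the $T$-invariant set of points whose forward orbit visits $A$ infinitely often. Then $\nu(A\setminus Y)=0$, and the sets $T^iA_k$, $0\le i<k$, partition $Y$ modulo null sets. So for bounded Borel $f$, with $f_k=\sum_{i=0}^{k-1}f\circ T^i$,
$$\nu(Y)=\sum_{k\ge1}k\,\nu(A_k),\qquad\int_Yf\,d\nu=\sum_{k\ge1}\int_{A_k}f_k\,d\nu.\tag{2}$$

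## 3. Deck transformations carry the entropy

Let $\sigma:X\to\tilde X$ be any Borel section of $p$. Define $c_n:X\to\Gamma$ by
$$g_n\sigma(v)=c_n(v)\,\sigma(T^nv).$$
Then $c_n(v)=c_1(v)\,c_1(Tv)\cdots c_1(T^{n-1}v)$. For compact $L\subset\tilde X$, put $c_n^L(v)=c_n(v)$ if both $\sigma(v)$ and $\sigma(T^nv)$ lie in $L$, and $c_n^L(v)=*$ otherwise. This function takes finitely many values.

**Lemma 3.** *Let $\nu$ be a $T$-invariant probability measure.*

*(a) For every $\lambda<h(\nu)$ and $\varepsilon>0$, there is a compact $L\subset\tilde X$ such that $\nu(\sigma^{-1}L)>1-\varepsilon$ and $H_\nu(c_n^L)\ge\lambda n$ for all large $n$.*

*(b) If $c_1$ is almost everywhere constant on each atom of a partition $\mathcal R$ of finite entropy, then $h(\nu)\le h(\nu,\mathcal R)$.*

*Proof.* (a) Choose a Borel partition $\mathcal P=\{P_1,\dots,P_q\}$ with $h(\nu,\mathcal P)>\lambda$. Decrease $\varepsilon$ so that $\varepsilon<1/6$ and
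$$\omega:=H_2(3\varepsilon)+3\varepsilon\log q<h(\nu,\mathcal P)-\lambda,$$
where $H_2(x)=-x\log x-(1-x)\log(1-x)$.

By inner regularity of $\sigma_*\nu$, there are compact sets $L_j\subset p^{-1}P_j$ whose union $L$ satisfies $\nu(G)>1-\varepsilon$, where $G=\sigma^{-1}L$. The compact sets $p(L_j)$ are disjoint, so their mutual distances exceed some $r>0$. Cut $L$ into finitely many Borel pieces of diameter at most $r$. Let $\mathcal B$ be the finite partition of $X$ recording which piece, if any, contains $\sigma(v)$. Put
$$\mathcal C_n=\mathcal B\vee T^{-n}\mathcal B\vee c_n^L.$$

Fix $0\le i<n$ and let $G_i=G\cap T^{-i}G\cap T^{-n}G$, so that $\nu(G_i)>1-3\varepsilon$. Suppose $v,v'\in G_i$ lie in the same atom of $\mathcal C_n$. Then $d(g_t\sigma v,g_t\sigma v')\le r$ for $t=0$ and $t=n$, hence for $t=i$ by (G1). Thus $T^iv$ and $T^iv'$ are points of $p(L)$ at distance at most $r$, and they lie in the same $P_j$.

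So $\mathcal C_n$ determines $T^{-i}\mathcal P$ on $G_i$, which gives
$$H_\nu(T^{-i}\mathcal P\mid\mathcal C_n)\le H_\nu(\{G_i,G_i^c\})+\nu(G_i^c)\log q\le\omega .$$
Summing over $i$, we get
$$n\,h(\nu,\mathcal P)\le H_\nu(\mathcal P^n)\le H_\nu(\mathcal C_n)+n\omega\le H_\nu(c_n^L)+2H_\nu(\mathcal B)+n\omega .$$
This proves (a).

(b) The partition $\mathcal R^n$ determines $c_n$, so $H_\nu(c_n^L)\le H_\nu(\mathcal R^n)+\log2$. Apply (a). ∎

## 4. Counting excursions

For compact $K\subset X$ and $L\subset\tilde X$, and $n\ge1$, let $E_n(K,L)$ be the finite set of $\gamma\in\Gamma$ for which some $w\in L$ satisfies
$$g_nw\in\gamma L,\qquad p(g_iw)\notin K\quad\text{for all integers }0<i<n.$$
We call $w$ a *witness* for $\gamma$. Enlarging $K$ shrinks $E_n(K,L)$. The next lemma frees the endpoints from the set $W$ in the definition of $\delta_\infty$.

**Lemma 4.** *If $s>\delta_\infty$, there is a compact $K\subset X$ such that $\sum_ne^{-sn}\,\#E_n(K,L)<\infty$ for every compact $L\subset\tilde X$.*

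*Proof.* **Step 1.** *There is a finite $S\subset\Gamma$ such that, for all but finitely many $\gamma\in\Gamma$, there are $\alpha,\beta\in S$, $w\in\alpha W\cap\tilde\Omega$ and $u>0$ with $g_uw\in\gamma\beta W$.*

We use (G3). Pick $w_0\in W\cap\tilde\Omega$. Choose disjoint open neighbourhoods $U^\pm$ of $w_0^\pm$ such that every geodesic from $U^-$ to $U^+$ has a tangent vector in $W$. By minimality and compactness, there is a finite $S$ with $\Lambda\subset SU^+\cap SU^-$.

Suppose infinitely many distinct $\gamma_k$ fail. Passing to a subsequence, we have $\gamma_ko\to\xi\in\alpha U^+$ and $\gamma_k^{-1}o\to\eta\in\beta U^-$ for some $\alpha,\beta\in S$. Put $x=\alpha w_0^-$ and $y=\beta w_0^+$. Then $x\ne\xi$ and $y\ne\eta$, so $\gamma_ky\to\xi$ and $\gamma_k^{-1}x\to\eta$.

For large $k$, the geodesic from $x$ to $\gamma_ky$ therefore runs from $\alpha U^-$ to $\alpha U^+$, and also from $\gamma_k\beta U^-$ to $\gamma_k\beta U^+$. So it has tangent vectors $w_k\in\alpha W\cap\tilde\Omega$ and $g_{u_k}w_k\in\gamma_k\beta W$. The points $w_k(u_k)$ tend to $\xi$. If $u_k\le0$ infinitely often, those points would lie on rays from a bounded set to $x$, forcing $\xi=x$. Hence $u_k>0$ for large $k$, contradicting the choice of $\gamma_k$.

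**Step 2.** Choose $Q$ such that $\sum_me^{-sm}\#\Gamma^W_Q(m,D)<\infty$ for every $D$. Let $K$ be the closed $2$-neighbourhood of $p(Q)$. Given $L$, put $R=\operatorname{diam}(L\cup SW)$ and $\Delta=\Delta(R,1)$, and fix an integer $D\ge\Delta+2R+2$.

Let $\gamma\in E_n(K,L)$ have witness $w'$. Since $d(o,\gamma o)=n+O(1)$, Step 1 applies when $n$ is large and gives $\alpha,\beta,w,u$. The corresponding endpoints of $w[0,u]$ and $w'[0,n]$ are within $R$ of each other. So $m=\lceil u\rceil$ satisfies $|m-n|\le2R+1$.

Let $t\in[D,m-D]$. By (G2), $g_tw$ is within $1$ of some $g_{t'}w'$ with $t'\in[1,n-1]$. It is therefore within $2$ of some $g_iw'$ with $i$ an integer and $0<i<n$. As $p(g_iw')\notin K$, we get $g_tw\notin\Gamma Q$. The vector $\alpha^{-1}w$ now shows that $\alpha^{-1}\gamma\beta\in\Gamma^W_Q(m,D)$. Thus, for large $n$,
$$E_n(K,L)\subset\bigcup_{|m-n|\le2R+1}S\,\Gamma^W_Q(m,D)\,S^{-1}.\tag{3}$$
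The lemma follows. ∎

## 5. Proof of Theorem 1

The limit $\mu$ is invariant and $|\mu|\le1$. Fix a real number $s>\delta_\infty$ and a compact set $K$ as in Lemma 4. We may take $K$ as large as we wish.

### The return partition

Cover $K$ by small open balls $B_1,\dots,B_l$ with $\mu(\partial B_j)=0$, each carrying a continuous section of $p$ with bounded image. Let $A=\bigcup_jB_j$. Take a Borel section $\sigma_0:X\to\tilde X$ that agrees with the $j$th section on $B_j\setminus\bigcup_{i<j}B_i$. Then $\sigma_0(A)$ lies in a compact set $L_0$.

With $A_k$ and $Y$ as in Kac's formula, put
$$A_{k,\gamma}=\{v\in A_k:\ g_k\sigma_0(v)=\gamma\,\sigma_0(T^kv)\}.$$
This set is empty unless $\gamma\in E_k(K,L_0)$. Its boundary lies in $\bigcup_{0\le i\le k}\bigcup_jT^{-i}\partial B_j$, so it is $\mu$-null.

Let $\mathcal P_N$ be the finite partition whose atoms are $X\setminus A$, the sets $A_{k,\gamma}$ with $k\le N$, and the rest of $A$. By Lemma 4,
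$$\varepsilon_N:=\sum_{k>N}e^{-sk}\,\#E_k(K,L_0)\longrightarrow0\qquad(N\to\infty).$$

### The key inequality

We claim that every $T$-invariant probability measure $\nu$ satisfies
$$h(\nu)\le h(\nu,\mathcal P_N)+s\Big(1-\sum_{k\le N}k\,\nu(A_k)\Big)+\varepsilon_N.\tag{4}$$
Both sides are affine in $\nu$, and $Y$ is invariant. So we may assume that $\nu(Y)$ is $1$ or $0$.

*Case $\nu(Y)=1$.* The set $X\setminus A$ and all the $A_{k,\gamma}$ form a partition $\mathcal R$ modulo null sets. It is obtained from $\mathcal P_N$ by subdividing one atom. By (1) with $b=-sk$,
$$H_\nu(\mathcal R\mid\mathcal P_N)\le\sum_{k>N}\ \sum_{\gamma\in E_k(K,L_0)}-\nu(A_{k,\gamma})\log\nu(A_{k,\gamma})\le s\sum_{k>N}k\,\nu(A_k)+\varepsilon_N.\tag{5}$$
Kac's formula gives $\sum_kk\,\nu(A_k)=1$. In particular $\mathcal R$ has finite entropy.

For $v\in Y$, put $\sigma(v)=g_{-j}\sigma_0(T^jv)$, where $j\ge0$ is least with $T^jv\in A$. Off $Y$, put $\sigma=\sigma_0$. For this section, $c_1=\mathrm{id}$ on $Y\setminus A$ and $c_1=\gamma$ on $Y\cap A_{k,\gamma}$. Lemma 3(b) gives
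$$h(\nu)\le h(\nu,\mathcal R)\le h(\nu,\mathcal P_N)+H_\nu(\mathcal R\mid\mathcal P_N).\tag{6}$$
Now (4) follows from (5), (6) and Kac's formula.

*Case $\nu(Y)=0$.* Here $\nu(A)=0$, so it suffices to show that $h(\nu)\le s$. Let $\lambda<h(\nu)$, and take $L$ from Lemma 3(a) with $\sigma=\sigma_0$ and $\varepsilon=1/2$. Almost every $T$-orbit avoids $K$, so $c_n^L\in E_n(K,L)\cup\{*\}$ almost everywhere. Also $c_n^L\ne*$ with positive probability, so $E_n(K,L)$ is nonempty. By Lemma 4, for large $n$,
$$\lambda n\le H_\nu(c_n^L)\le\log\big(2\,\#E_n(K,L)\big)\le sn+O(1).$$
Hence $\lambda\le s$, and (4) is proved.

### Passing to the limit

Extend $T$ to the one-point compactification $X\cup\{\infty\}$ by $T\infty=\infty$. Let $\bar\mu$ be $\mu$ plus an atom of mass $1-|\mu|$ at $\infty$. Then $\mu_n\to\bar\mu$ weakly, and $h(\bar\mu)=|\mu|\,h(\mu/|\mu|)$ by affinity.

Add $\infty$ to the atom $X\setminus A$. Since $A$ is relatively compact, the atoms of each $\mathcal P_N^m$ have $\bar\mu$-null boundary. Therefore
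$$\limsup_nh(\mu_n,\mathcal P_N)\le\inf_m\tfrac1mH_{\bar\mu}(\mathcal P_N^m)\le h(\bar\mu).\tag{7}$$
Likewise $\mu_n(A_k)\to\mu(A_k)$ for each $k$.

Apply (4) to $\mu_n$, let $n\to\infty$, and then let $N\to\infty$. Kac's formula for $\mu$ gives
$$\limsup_nh(\mu_n)\le h(\bar\mu)+s\,(1-\mu(Y)).$$
Since $\mu(K)\le\mu(Y)\le|\mu|$, we have $\mu(Y)\to|\mu|$ as $K$ exhausts $X$. Finally let $s\downarrow\delta_\infty$. This proves Theorem 1. ∎

## 6. Potentials: proof of Theorem 2

We have $\delta_\infty^{F-s}=\delta_\infty^F-s$. Replacing $F$ by $F-s$ with $s>\delta_\infty^F$, it suffices to assume $\delta^F_\infty<0$ and to prove
$$\limsup_n\Big(h(\mu_n)+\int F\,d\mu_n\Big)\le h(\bar\mu)+\int F\,d\mu.\tag{8}$$

**Weighted count.** Choose $\kappa>0$ and $Q$ such that $\delta^F(Q,D)<-\kappa$ for every $D$. Let $K$ be any compact set containing the closed $2$-neighbourhood of $p(Q)$. For $\gamma\in E_n(K,L)$, let $b_n(\gamma)$ be the supremum of $\int_0^nF(p\,g_tw')\,dt$ over its witnesses $w'$. Put
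$$Z_n(L)=\sum_{\gamma\in E_n(K,L)}e^{b_n(\gamma)}.$$
We claim that $\sum_nZ_n(L)<\infty$ for every compact $L$.

The proof of (3) applies to this $Q$. So for large $n$ we can write $\gamma=\alpha\gamma'\beta^{-1}$ with $\alpha,\beta\in S$ and $\gamma'\in\Gamma_Q^W(m,D)$, where $m=n+O(1)$. The segments $w'[0,n]$ and $\alpha[o,\gamma'o]$ have corresponding endpoints at bounded distance. Since $F$ is bounded and uniformly continuous, (G2) shows that its integrals along them differ by $o(n)$, uniformly in $\gamma$ and $w'$. Hence, for large $n$,
$$b_n(\gamma)\le\int_o^{\gamma'o}(F\circ p+\kappa).$$
Each $\gamma'$ arises from boundedly many pairs $(n,\gamma)$, so the claim follows from $\delta^F(Q,D)<-\kappa$.

**Key inequality.** Construct $A$ and $\mathcal P_N$ as in §5, and put $f=\int_0^1F\circ g_t\,dt$. We claim that every $T$-invariant probability measure $\nu$ satisfies
$$h(\nu)+\int f\,d\nu\le h(\nu,\mathcal P_N)+\sum_{k\le N}\int_{A_k}f_k\,d\nu+\sum_{k>N}Z_k(L_0).\tag{9}$$
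By affinity there are again two cases.

If $\nu(Y)=1$, apply (1) with $x=\nu(A_{k,\gamma})$ and $b=b_k(\gamma)$, noting that $f_k\le b_k(\gamma)$ on $A_{k,\gamma}$. In place of (5) we get
$$H_\nu(\mathcal R\mid\mathcal P_N)+\sum_{k>N}\int_{A_k}f_k\,d\nu\le\sum_{k>N}Z_k(L_0).$$
The series of integrals converges absolutely by (2). So $\mathcal R$ has finite entropy, and (6) and (2) give (9).

If $\nu(Y)=0$, take $\lambda<h(\nu)$, $\varepsilon>0$, and $L$ from Lemma 3(a) for the section $\sigma_0$. Apply (1) in the same way to the level sets $\{c_n^L=\gamma\}$. The remaining set $\{c_n^L=*\}$ has measure less than $2\varepsilon$. For large $n$ this gives
$$n\Big(\lambda+\int f\,d\nu\Big)\le H_\nu(c_n^L)+\int f_n\,d\nu\le Z_n(L)+1+2\varepsilon n\|F\|_\infty .$$
Hence $h(\nu)+\int f\,d\nu\le0$, which implies (9).

**Limit.** Each $f_k\mathbf 1_{A_k}$ is bounded, compactly supported and $\mu$-almost everywhere continuous. Apply (9) to $\mu_n$, use (7), let $N\to\infty$, and use (2). This gives
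$$\limsup_n\Big(h(\mu_n)+\int f\,d\mu_n\Big)\le h(\bar\mu)+\int_Yf\,d\mu .$$
Let $K$ exhaust $X$. Since $f$ and $F$ have the same integral for flow-invariant measures, (8) follows. ∎

## 7. Sharpness

Let $h_\infty$ be the supremum of $\limsup_nh(\mu_n)$ over sequences of flow-invariant probability measures tending vaguely to $0$, with $\sup\emptyset=-\infty$.

**Corollary 5** (Velozo [V1, Theorem 1.2]). $h_\infty=\delta_\infty$.

Theorem 1 gives $h_\infty\le\delta_\infty$. Velozo derives the converse from the non-compact variational principle of [PPS]. We use a standard horseshoe construction instead. It needs the local-to-global stability of quasi-geodesics [CDP, Chapter 3], in the following form.

**(G4)** For each $C$ there are $C'$ and $n_0$ with the following property. Let $n\ge n_0$, and let $(x_j)_{j\in\mathbb Z}$ in $\tilde M$ satisfy $|d(x_j,x_{j+1})-n|\le C$ and $d(x_j,x_{j+2})\ge2n-C$. Then there are $w\in\tilde X$ and times $t_j$ with $t_0=0$, $|t_{j+1}-t_j-n|\le C'$ and $d(w(t_j),x_j)\le C'$.

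*Proof that $h_\infty\ge\delta_\infty$.* First, $\delta_\infty$ does not depend on $W$. Indeed, for another choice $W'$ and $n>2D$,
$$\Gamma_Q^{W'}(n,D)\subset E_{n-2D}\Big(p(Q),\bigcup_{|t|\le D}g_t\overline{W'}\Big).$$
Lemma 4 gives one inequality between the two values, and symmetry gives the other. So we may shrink $W$ until the sets of forward and backward endpoints of $\overline W$ are disjoint. Geodesics joining these two compact sets pass within bounded distance of $o$.

Fix $s<s'<\delta_\infty$ and $\varphi\in C_c(X)$ with $0\le\varphi\le1$. It suffices to find flow-invariant probability measures $\nu$ with $h(\nu)>s$ and $\int\varphi\,d\nu$ arbitrarily small. Choose $Q$ such that $p(Q)$ contains the closed $1$-neighbourhood of $\operatorname{supp}\varphi$. For some $D$ there are arbitrarily large $n$ with $\#\Gamma^W_Q(n,D)\ge e^{s'n}$. The constants $C,C',c$ and the implied constants below do not depend on $n$.

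For $\gamma,\gamma'\in\Gamma_Q^W(n,D)$, the points $\gamma^{-1}o$ and $\gamma'o$ are within $O(1)$ of $w(-n)$ and $w'(n)$, for some $w,w'\in W$. Comparing with the geodesic from $w^-$ to $w'^+$, we get a constant $C$ with
$$|d(o,\gamma o)-n|\le C,\qquad d(\gamma^{-1}o,\gamma'o)\ge2n-C.$$
Take $C'$ from (G4). By discreteness, there is $\Sigma\subset\Gamma_Q^W(n,D)$ with $\#\Sigma\ge ce^{s'n}$, $c>0$, whose points $\gamma o$ are more than $6C'+2$ apart.

Consider all sequences $(\theta_j)_{j\in\mathbb Z}$ with $\theta_0=\mathrm{id}$ and $\theta_j^{-1}\theta_{j+1}\in\Sigma$. For each, (G4) applied to $x_j=\theta_jo$ gives a vector $w$. Let $X_n\subset X$ be the closure of the union of their projected orbits. It is compact and flow-invariant.

*Mass.* By (G2) and the definition of $\Gamma_Q^W(n,D)$, we have $\varphi(p\,g_tw)=0$ unless $t$ is within $O(1)$ of some $t_j$. Thus $\int_0^n\varphi\circ g_t\,dt=O(1)$ on these orbits, and on $X_n$ by continuity. Every flow-invariant probability measure on $X_n$ therefore has $\int\varphi\,d\nu=O(1/n)$.

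*Entropy.* Suppose two of the geodesics satisfy $d(w(t),w'(t))\le1$ on $[0,m(n+C')]$. If $\theta_j=\theta_j'$ with $0\le j<m$, then successively
$$|t_j-t_j'|\le2C'+1,\qquad|t_{j+1}-t'_{j+1}|\le4C'+1,\qquad d(x_{j+1},x'_{j+1})\le6C'+2,$$
so $\theta_{j+1}=\theta'_{j+1}$. The choices of $(\theta_1,\dots,\theta_m)$ thus give $(\#\Sigma)^m$ vectors in a fixed compact subset of $\tilde X$, any two of which move more than $1$ apart by time $m(n+C')$.

Let $r\in(0,1)$ be less than the injectivity radius at every base point of $X_n$. A proportion of these vectors, bounded below independently of $m$, lies in one set of diameter less than $r$. Any two of those are at distance exactly $r$ at some time in $[0,m(n+C')]$, and then so are their projections.

Hence the flow on $X_n$ has topological entropy at least $\log\#\Sigma/(n+C')$, which exceeds $s$ for large $n$. The variational principle on the compact set $X_n$ provides $\nu$. ∎
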